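\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\E}{\operatorname{\mathbf E}}
\renewcommand{\Pr}{\operatorname{\mathbf{Pr}}}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\alg}{\mathsf{ALG}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\arr}{\mathsf{OPT}_{\mathrm{arr}}}

\title{Dynamic Stochastic Matching with Non-stationary Arrivals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In dynamic matching, agents arrive at random, wait for a limited time, and can be paired for a reward that depends on both of them. The optimal competitive ratio was recently shown to be $1/2$ when arrival rates are constant and patience is exponential [Arnosti et al.\ 2026]. Without these assumptions, the guarantees we know of are smaller constants for special markets. We determine the optimal ratio for arbitrary time-varying Poisson arrivals on general weighted graphs.

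Our algorithm prunes the graph with vertex prices and then matches greedily. It is $1/2$-competitive against the optimum in hindsight if agents announce their deadlines on arrival. If departures are unannounced and have arbitrary distributions, it is $1/2$-competitive against a prophet who foresees all arrivals. Both ratios are tight, and in the second case no constant is possible against the optimum in hindsight. We also obtain the ratio $1/2$ against the optimum in hindsight for stationary markets with unannounced ``new better than used in expectation'' patience, and for two-sided markets with impatient demand and adversarial supply. The analysis resembles the first-realized-edge argument that Gravin, Tang and Wang introduced for edge arrivals.
\end{abstract}

\section{Introduction}
Online matching has been a basic model of allocation under uncertainty since the work of Karp, Vazirani and Vazirani~\cite{KVV}. With edge weights, positive results usually rely on distributional information and take the form of prophet inequalities~\cite{KS,SC}. The optimal ratio under vertex arrivals is $1/2$, both in bipartite graphs~\cite{FGL} and in general graphs~\cite{EFGT}. In these results the vertices that wait for a partner are known in advance. Only the edges brought by a newcomer are random.

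\emph{Dynamic matching}~\cite{Collina,AouadS} removes this asymmetry: the waiting agents are themselves random arrivals. Most of the literature assumes constant Poisson arrival rates and exponential patience. For this case Collina et al.~\cite{Collina} gave the ratio $1/8$. After progress on special markets~\cite{Kessel,PW,AAPS,ArnostiS}, Arnosti, Niazadeh, Nuti and Simon~\cite{ANNS} recently obtained the optimal ratio $1/2$.

These guarantees describe the steady state of a Markov chain. Much less is known when rates change over time, the horizon is finite, or patience has memory. Such markets were studied in~\cite{DSSX,TW,LWY}, with guarantees well below $1/2$.

\paragraph{Practical Motivation: Rush Hours and Deadlines.}
Consider a platform that pairs riders for shared trips. Demand in the morning flows towards the center, and in the evening it flows back. Near a stadium it may change completely within the time that one rider is willing to wait. The platform can forecast these patterns, but it cannot treat them as a steady state. Moreover, a rider's patience is often a deadline rather than an exponential clock. This leads to our question.
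\begin{quote}
What is the optimal competitive ratio of dynamic matching when arrivals are not stationary and patience is not memoryless?
\end{quote}

\paragraph{Our Model: General Poisson Markets.}
Agents form a Poisson process of known intensity on an arbitrary space of \emph{profiles}. A profile includes the arrival time and is revealed on arrival. The reward of a pair is any function of the two profiles. Each agent leaves at a time drawn from a distribution that depends on its profile. Deadlines are \emph{announced} if the profile determines this time. We use two benchmarks. The \emph{optimum in hindsight} knows everything. The \emph{arrival prophet} knows all profiles from the start, but sees departures only when they happen. The two coincide when deadlines are announced.

\subsection{Comparison with Other Stochastic Models}

\paragraph{Stationary Dynamic Matching.}
Kessel et al.~\cite{Kessel} proved that $1/2$ is the optimal ratio for one perishable good and impatient buyers. Patel and Wajc~\cite{PW} obtained $1-1/\sqrt e$ for many goods, which was slightly improved in~\cite{AAPS}. Arnosti and Simon~\cite{ArnostiS} proved $1/2$ on general graphs with equal departure rates, and~\cite{ANNS} removed this restriction. Cohen~\cite{Cohen} studies balanced posted prices in stationary two-sided markets. We claim nothing new for stationary markets with exponential patience, where our tools may overlap with those of~\cite{ANNS,Cohen}. Li, Wang and Yan~\cite{LWY} consider stationary arrivals with general unannounced patience. Under conditions on the patience distributions, their general guarantee is below $0.2$.

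\paragraph{Two-Sided Arrivals.}
Here the graph is bipartite, supply waits, and demand must be served at once. Dickerson et al.~\cite{DSSX} obtained a ratio of about $0.3$ for edge weights and i.i.d.\ arrivals over a finite horizon. Truong and Wang~\cite{TW} obtained a constant ratio for time-varying arrivals and known deadlines.

\paragraph{Prophet Inequality with Vertex Arrivals.}
Ezra et al.~\cite{EFGT} assume that the edge weights revealed by different vertices are independent. This fails in a dynamic market, because the absence of one agent removes its edges to all later agents at once.

\subsection{Our Results and Techniques}
Our main result (Theorem~\ref{thm:main}) is a deterministic algorithm that earns half of the arrival prophet's reward in every Poisson market. It is therefore $1/2$-competitive against the optimum in hindsight when deadlines are announced, and it always earns half as much as the best online policy. A discrete version, in which every vertex of a known graph is realized independently, runs in polynomial time and contains the model of~\cite{EFGT} (Theorem~\ref{thm:discrete}).

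Two kinds of markets allow stronger conclusions. In stationary markets we obtain $1/2$ against the optimum in hindsight with unannounced departures, provided that waiting never raises the expected remaining patience above its initial value (Theorem~\ref{thm:stationary}). With impatient demand we obtain $1/2$ even if the supply is chosen by an adversary and the demand is any independent sequence (Theorem~\ref{thm:supply}). This covers the model of~\cite{DSSX}, and that of~\cite{TW} with independent demand.

On the negative side, $1/2$ cannot be improved. With unannounced departures, no constant is possible against the optimum in hindsight if we drop either stationarity or the condition on patience (Section~\ref{sec:hardness}).

\paragraph{Our techniques.}
Our approach resembles the Prune \& Greedy method of Gravin, Tang and Wang~\cite{GTW} for unweighted matching with edge arrivals. They prune the graph in advance and then run the greedy algorithm. They avoid its complicated dependencies by counting only events of the form ``this is the first realized edge of a vertex'', whose probabilities are explicit products. An exchange of summations then leaves one inequality per vertex.

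Our argument has three analogous steps. We give each agent a price, and delete the edges that are worth no more than the prices of their endpoints. The surplus available to a newcomer is credited, level by level, to its first realized neighbor in a fixed order. After the exchange of summations, the condition at a vertex is that its price equals its expected credit.

The obstacle is that a realized neighbor may already be matched, and it may be more likely to survive when it has competitors. We handle this with the familiar fact that deleting an unmatched vertex does not change a greedy run. It implies that the product formula for being the first \emph{realized} neighbor remains a lower bound for being the first \emph{waiting} neighbor (Lemmas~\ref{lem:first} and~\ref{lem:firstP}). This holds at every moment and for every order, so no steady state is needed. Its closest precedent is Lemma~1 of Arnosti and Simon~\cite{ArnostiS}, a steady-state inequality for equal exponential departure rates.

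The argument needs the presence of one agent to be independent of the presence of another. We leave open the discrete-time model on general graphs in which exactly one agent, of a random type, arrives in each period.

\subsection{Other Related Works}
Adversarial arrivals with deadlines were studied by Huang et al.~\cite{Huang} without weights and by Ashlagi et al.~\cite{Ashlagi} with weights. Aouad and Sar\i ta\c{c}~\cite{AouadS} compare with the best online policy in stationary markets. Splitting a reward into prices and surplus is standard~\cite{FGL}. A threshold equal to the expected surplus above it goes back to the single-item problem~\cite{SC}, and Gravin and Wang~\cite{GW} used such fixed-point prices for matching. Alijani et al.~\cite{Alijani} showed that an unannounced horizon can rule out a constant prophet inequality. Theorem~\ref{thm:noconstant} adapts this phenomenon to our model.

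\section{Preliminaries}
A market has a standard Borel space $X$ of profiles with a finite measure $\Lambda$. A profile $u$ has an arrival time $a_u\in[0,H]$, and $\Lambda\{u:a_u=t\}=0$ for all $t$. The profiles of the agents form a Poisson process of intensity $\Lambda$. An agent with profile $u$ has an independent departure time $d_u\in[a_u,\infty]$, and we write $\sigma_u(t)=\Pr[d_u\ge t]$. Thus the pairs $(u,d_u)$ form a Poisson process $N$. We name agents by their profiles.

An agent is \emph{alive} during $[a_u,d_u]$, and is \emph{impatient} if $d_u=a_u$. It is \emph{waiting} at time $t$ if $a_u<t\le d_u$ and it was not matched before $t$. Two unmatched agents $u,v$ with $a_u<a_v$ can be matched whenever both are alive. The reward $w(u,v)\ge0$ is a bounded function. All functions and policies are measurable. We write $x^+=\max(x,0)$, and a maximum over an empty set is $0$.

A policy is \emph{departure-blind} if, for every $t$, its decisions up to and including time $t$ are determined by its random seed, all the profiles, and the values $\min(d_u,t)$. It is \emph{online} if, in addition, these decisions do not depend on agents that arrive after $t$. Let $\arr$ be the supremum of the expected rewards of departure-blind policies, and let $\opt$ be the expected weight of a best feasible matching in hindsight. Then $\arr\le\opt$, with equality when deadlines are announced. We write $\alg$ for the expected reward of our algorithm.

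\begin{lemma}\label{lem:blind}
Fix a departure-blind policy, its seed, and the whole input except $d_u$. Let $\tau$ be the time at which $u$ is matched when $d_u=\infty$, with $\tau=\infty$ if it is never matched. For any value of $d_u$, the agent $u$ is matched if and only if $\tau<\infty$ and $\tau\le d_u$. In that case it is matched at time $\tau$, to the same partner.
\end{lemma}
\begin{proof}
The two runs agree up to and including time $d_u$, and $u$ cannot be matched later.
\end{proof}

In a \emph{greedy rule}, every agent has a list that strictly ranks some of its potential earlier partners. The list does not depend on which other agents are realized. On arrival, the agent is matched to the first waiting agent on its list, if there is one. No other matches are made.

\begin{lemma}\label{lem:delete}
Suppose that a greedy rule does not match $z$ before time $t$. Then deleting $z$ from the input does not change the matches made before $t$.
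\end{lemma}
\begin{proof}
Use induction over the arrivals before $t$. The arrival of $z$ creates no match. At any other arrival, the deletion removes at most one candidate, and that candidate was not chosen.
\end{proof}

We also use the Mecke formula~\cite[Theorem 4.1]{LP}. If $N$ is a Poisson process of intensity $\nu$ and $f\ge0$, then
\[
\E\sum_{z\in N}f(z,N\setminus\{z\})=\int\E f(z,N)\,\nu(\dd z).
\]

\paragraph{Paper Roadmap.}
Section~\ref{sec:warm} presents the argument on finite graphs. Section~\ref{sec:general} proves the main theorem. Section~\ref{sec:improved} treats stationary markets and impatient demand, and Section~\ref{sec:hardness} contains the impossibility results.

\section{Warm-up: Stochastic Vertices}\label{sec:warm}
In this section the vertices $1,\dots,n$ take their turns in order, and $v$ is realized with probability $q_v$. If realized, it reveals a vector of nonnegative weights $(w_{uv})_{u<v}$, drawn from a known distribution with explicitly given finite support. All realizations and weight vectors are mutually independent. The edge $uv$ exists if both endpoints are realized, and it can be taken only at the turn of $v$. Known deadlines are encoded by zero weights. Let $W_v$ be the set of realized vertices $u<v$ that are unmatched just before the turn of $v$.

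For any set $B\not\ni u$, the probability that $u$ is realized and no vertex of $B$ is realized equals $q_u\prod_{z\in B}(1-q_z)$. The next lemma gives the same factor for waiting vertices.

\begin{lemma}\label{lem:first}
Consider a greedy rule whose lists are independent of the realizations. For all $u<v$ and $B\subseteq\{1,\dots,v-1\}\setminus\{u\}$,
\[
\Pr[u\in W_v,\ W_v\cap B=\varnothing]\ \ge\ \Pr[u\in W_v]\prod_{z\in B}(1-q_z).
\]
\end{lemma}
\begin{proof}
Let $\mathcal E$ be the event on the left, and let $z\notin B\cup\{u\}$. By induction on $|B|$, it suffices to show that $\Pr[\mathcal E,\ z\in W_v]\le q_z\Pr[\mathcal E]$. Condition on the lists and on the realizations of all vertices except $z$. Suppose that realizing $z$ leads to both $\mathcal E$ and $z\in W_v$. By Lemma~\ref{lem:delete}, $\mathcal E$ also holds when $z$ is not realized, so both sides equal $q_z$. Otherwise the left side is $0$.
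\end{proof}

We define prices $p_n,p_{n-1},\dots,p_1$ in this order. Given the prices of the vertices after $u$, let
\[
L_{uv}=\max\bigl(\{p_v\}\cup\{w_{zv}-p_z:\ u<z<v,\ z\text{ is realized}\}\bigr),
\]
and let $p_u\ge0$ solve
\begin{equation}\label{eq:price}
p_u=\sum_{v>u}q_v\,m_{uv},\qquad\text{where } m_{uv}=\E\bigl[(w_{uv}-p_u-L_{uv})^+\bigr].
\end{equation}
The right side is nonnegative, continuous and nonincreasing in $p_u$, so the solution exists and is unique. Given the weight vector of $v$, the variable $L_{uv}$ takes at most $n$ values, with explicit probabilities. Hence~\eqref{eq:price} is piecewise linear with polynomially many pieces, and the prices take polynomially many arithmetic operations to compute.

The \emph{surplus} of an edge is $s_{uv}=w_{uv}-p_u-p_v$. We prune all edges with $s_{uv}\le0$. Then we run the greedy rule that ranks the remaining edges by decreasing surplus, breaking ties by index.

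\begin{theorem}\label{thm:discrete}
This algorithm is $1/2$-competitive on graphs with stochastic vertices.
\end{theorem}
\begin{proof}
Fix a realized vertex $v$, its weight vector, and a level $y>0$. Call $u<v$ \emph{good} if $s_{uv}>y$, and scan the good vertices from the latest to the earliest. Let $Q_u(y)$ be the product of $1-q_z$ over the good vertices $z$ scanned before $u$. Splitting according to the first realized good vertex, or the first waiting one, gives
\begin{align}
\Pr[\text{some good vertex is realized}]&=\sum_{u\text{ good}}q_u\,Q_u(y),\label{eq:real}\\
\Pr[\text{some good vertex is in }W_v]&\ge\sum_{u\text{ good}}\Pr[u\in W_v]\,Q_u(y).\label{eq:wait}
\end{align}
The inequality uses Lemma~\ref{lem:first} and the independence of $W_v$ from the data of $v$. Note that $Q_u(y)$ is the conditional probability that $L_{uv}-p_v\le y$. Therefore
$\E\int_0^{s_{uv}^+}Q_u(y)\,\dd y=m_{uv}$.

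The reward of the algorithm is the total price of the matched vertices plus the total surplus of the matched edges. We integrate~\eqref{eq:wait} over $y$, sum over $v$, and exchange the summations:
\begin{align*}
\alg&\ge\sum_u p_u\Pr[u\text{ is matched}]+\sum_u\sum_{v>u}q_v\,m_{uv}\Pr[u\in W_v]\\
&\ge\sum_u p_u\bigl(\Pr[u\text{ is matched}]+\Pr[u\text{ is realized and never matched}]\bigr)=\sum_uq_up_u .
\end{align*}
On the other hand, any matching has weight at most the total price of the realized vertices plus, for each realized $v$, the maximum of $s_{uv}^+$ over realized $u<v$. By~\eqref{eq:real} and~\eqref{eq:price},
\[
\opt\le\sum_uq_up_u+\sum_uq_u\sum_{v>u}q_v\,m_{uv}=2\sum_uq_up_u.\qedhere
\]
\end{proof}

\paragraph{Remark.}
The prices depend on the order of the turns. For fixed weights, the order need not be known in advance. We assume that it is chosen by an oblivious adversary and that every turn is observed, also for unrealized vertices. The next proof uses a vertex version of the subset constraints in~\cite{GKS,GTW}, and keeps exact halves as in~\cite{EFGT}. We make no claim about its running time.

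\begin{theorem}
Let $x_{uv}$ be the probability that $uv$ belongs to the optimal matching. There is an online algorithm that does not know the order and matches every edge $uv$ with probability $x_{uv}/2$.
\end{theorem}
\begin{proof}
Assume that all $q_v>0$. For every $v$ and every set $B\not\ni v$,
\[
\sum_{u\in B}x_{uv}\le q_v\Bigl(1-\prod_{u\in B}(1-q_u)\Bigr).
\]
We construct independent random lists by induction over the turns. At the turn of $v$, every earlier $u$ has been matched with probability at most $q_u/2$, so $\Pr[u\in W_v]\ge q_u/2$. For a set $B$ of earlier vertices, let $f(B)=\Pr[W_v\cap B\ne\varnothing]$. As in~\eqref{eq:real} and~\eqref{eq:wait},
\[
f(B)\ge\frac12\Bigl(1-\prod_{u\in B}(1-q_u)\Bigr)\ge\sum_{u\in B}\frac{x_{uv}}{2q_v}.
\]
Thus $(x_{uv}/(2q_v))_{u<v}$ lies in the polymatroid of the monotone submodular function $f$. By Edmonds' theorem~\cite{Edmonds}, it is a convex combination of vectors indexed by lists $(u_1,\dots,u_k)$. Such a vector has entry $f(\{u_1,\dots,u_i\})-f(\{u_1,\dots,u_{i-1}\})$ at $u_i$ and is zero elsewhere. This entry is the probability that $u_i$ is the first waiting vertex on the list. We draw the list of $v$ from this combination, which depends only on the order so far.
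\end{proof}

\section{Prune \& Greedy: General Markets}\label{sec:general}
We return to Poisson markets. The product $Q_u(y)$ now becomes the exponential of an intensity, which plays the role of the log-normalized weights of~\cite{GTW}. To handle unannounced departures, we let prices change with time.

\begin{definition}\label{def:credit}
Fix a \emph{price schedule} $\pi(u,t)\in[0,\infty]$ that is finite whenever $\sigma_u(t)>0$. Fix also a \emph{label} $\ell:X\to\mathbb R$ with $\Lambda\{\ell=c\}=0$ for all $c$. For $a_u<a_v$ and $y>0$, define
\begin{align*}
s(u,v)&=w(u,v)-\pi(u,a_v)-\pi(v,a_v),\\
\rho(u,v,y)&=\int\one\bigl[\ell(z)<\ell(u),\ a_z<a_v,\ s(z,v)>y\bigr]\,\sigma_z(a_v)\,\Lambda(\dd z),\\
m(u,v)&=\int_0^{s(u,v)^+}e^{-\rho(u,v,y)}\,\dd y .
\end{align*}
The \emph{credit} of $u$ up to time $t\le\infty$ is
\[
C(u,t)=\int\one[a_u<a_v\le t]\,\sigma_u(a_v)\,m(u,v)\,\Lambda(\dd v).
\]
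\end{definition}

\begin{algorithm}[ht]
\caption{Prune \& Greedy with a price schedule $\pi$}\label{alg:main}
\begin{algorithmic}[1]
\State Delete every edge $(u,v)$ with $s(u,v)\le0$.
\State When $v$ arrives, match it to the waiting neighbor $u$ with the largest $s(u,v)$, if it has a waiting neighbor. Break ties by arrival time.
\end{algorithmic}
\end{algorithm}

The first two lemmas are the analogues of~\eqref{eq:real} and~\eqref{eq:wait}, and hold for every schedule and label. The third provides the prices. We postpone their proofs until after the theorem.

\begin{lemma}\label{lem:surplus}
For an agent $v$, let $g(v)$ be the maximum of $s(u,v)^+$ over the earlier agents $u$ that are alive at time $a_v$, matched or not. Then $\E\sum_{v\in N}g(v)=\int C(u,\infty)\,\Lambda(\dd u)$.
\end{lemma}

\begin{lemma}\label{lem:local}
Add to $N$ an agent with profile $u$ and departure time $\infty$, and let $\tau_u$ be the time at which Algorithm~\ref{alg:main} matches it. Then
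\[
\alg\ge\int\E\bigl[\sigma_u(\tau_u)\,\pi(u,\tau_u)+C(u,\tau_u)\bigr]\,\Lambda(\dd u),
\]
where the first term is read as $0$ when $\tau_u=\infty$.
\end{lemma}

For a function $p:X\to[0,\infty)$, let $\pi_p(u,t)=p(u)/\sigma_u(t)$, with $\pi_p(u,t)=\infty$ if $\sigma_u(t)=0$. This schedule starts at $p(u)$ and never decreases. If deadlines are announced, it stays at $p(u)$ for as long as $u$ is alive.

\begin{lemma}\label{lem:prices}
Let $\ell(u)=-a_u$. There is a unique bounded $p\ge0$ such that the schedule $\pi_p$ satisfies $C(u,\infty)=p(u)$ for all $u$.
\end{lemma}

\begin{theorem}\label{thm:main}
With the schedule of Lemma~\ref{lem:prices}, $\alg\ge\arr/2$ in every Poisson market. In particular, $\alg\ge\opt/2$ when deadlines are announced.
\end{theorem}
\begin{proof}
Let $P=\int p\,\dd\Lambda$, and consider the bracket in Lemma~\ref{lem:local}. If $\tau_u<\infty$, then $\pi_p(u,\tau_u)$ is finite, so the first term equals $p(u)$. If $\tau_u=\infty$, the second term equals $p(u)$. Hence $\alg\ge P$.

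Now take any departure-blind policy. Almost surely, all agents have finite prices while alive. If the policy matches $u$ and $v$ at a time $t\ge a_v>a_u$, then $u$ is alive at time $a_v$, and
\[
w(u,v)=s(u,v)+\pi_p(u,a_v)+\pi_p(v,a_v)\le g(v)+\pi_p(u,t)+\pi_p(v,t).
\]
By Lemma~\ref{lem:surplus}, the terms $g(v)$ contribute at most $P$ in expectation. For the price terms, condition on everything except $d_u$. By Lemma~\ref{lem:blind}, either $u$ is never matched, or it is matched at a fixed time $\tau$ with probability $\sigma_u(\tau)$. Its expected contribution is thus at most $p(u)$. The price terms therefore contribute at most $P$ in total, and $\arr\le2P$.
\end{proof}

\subsection{Proof of Lemmas~\ref{lem:surplus} and~\ref{lem:local}}
We start with the Poisson version of Lemma~\ref{lem:first}.

\begin{lemma}\label{lem:firstP}
Add a fixed agent $u$ to $N$ and run a greedy rule. Let $B$ be a set of pairs of a profile and a departure time, of total intensity $\rho$. For every time $t$,
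\[
\Pr[u\text{ is waiting at }t\text{, and no agent of }N\cap B\text{ is}]\ \ge\ e^{-\rho}\,\Pr[u\text{ is waiting at }t].
\]
\end{lemma}
\begin{proof}
Let $\mathcal E_k$ be the set of configurations $N$ in which $u$ and exactly $k$ agents of $N\cap B$ are waiting at $t$. If $N\in\mathcal E_k$ and $z$ is one of these $k$ agents, then $N\setminus\{z\}\in\mathcal E_{k-1}$ by Lemma~\ref{lem:delete}. For $k\ge1$, the Mecke formula gives
\[
k\Pr[\mathcal E_k]\le\E\sum_{z\in N\cap B}\one\bigl[N\setminus\{z\}\in\mathcal E_{k-1}\bigr]=\rho\Pr[\mathcal E_{k-1}].
\]
Thus $\Pr[\mathcal E_k]\le\Pr[\mathcal E_0]\,\rho^k/k!$, and summing over $k\ge0$ proves the claim.
\end{proof}

Fix a profile $v$ and a level $y>0$. Call $u$ \emph{good} if $a_u<a_v$ and $s(u,v)>y$. Let $B_u$ be the set of pairs $(z,d)$ such that $z$ is good, $\ell(z)<\ell(u)$ and $d\ge a_v$. Its intensity is $\rho(u,v,y)$. Labels are almost surely distinct. So if some good agent is alive at $a_v$, exactly one such agent has the smallest label. By the Mecke formula,
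\[
\Pr[\text{some good agent is alive at }a_v]=\int_{u\text{ good}}\sigma_u(a_v)\,e^{-\rho(u,v,y)}\,\Lambda(\dd u).
\]
Integrating over $y$ gives $\E g(v)=\int_{a_u<a_v}\sigma_u(a_v)\,m(u,v)\,\Lambda(\dd u)$. Adding $v$ to $N$ changes nothing before $a_v$, so $\E\sum_{v\in N}g(v)=\int\E g(v)\,\Lambda(\dd v)$. Exchanging the integrals proves Lemma~\ref{lem:surplus}.

We repeat the argument for waiting agents. By Lemma~\ref{lem:blind}, an added agent with profile $u$ and a random departure time is waiting at $a_v>a_u$ with probability $\sigma_u(a_v)\Pr[\tau_u\ge a_v]$. Applying Lemma~\ref{lem:firstP} to $B_u$ gives
\[
\Pr[\text{some good agent is waiting at }a_v]\ge\int_{u\text{ good}}\sigma_u(a_v)\Pr[\tau_u\ge a_v]\,e^{-\rho(u,v,y)}\,\Lambda(\dd u).
\]
The left side is the probability that $v$ is matched on arrival with surplus above $y$. Integrating over $y$ and $v$ shows that the expected total surplus of the algorithm is at least $\int\E C(u,\tau_u)\,\Lambda(\dd u)$. The rest of its reward is the sum of the prices of the matched agents at the times of their matches. By the Mecke formula and Lemma~\ref{lem:blind}, this sum has expectation $\int\E[\sigma_u(\tau_u)\pi(u,\tau_u)]\,\Lambda(\dd u)$. This proves Lemma~\ref{lem:local}.\qed

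\subsection{Proof of Lemma~\ref{lem:prices}}
For a bounded $p\ge0$ and $a_u<a_v$, define the random variable
\[
L_p(u,v)=\max\bigl(\{p(v)\}\cup\{w(z,v)-\pi_p(z,a_v):\ z\in N,\ a_u<a_z<a_v\le d_z\}\bigr).
\]
Since $\ell=-a$, we have $\Pr[L_p(u,v)-p(v)\le y]=e^{-\rho(u,v,y)}$ for $y>0$. Hence
$m(u,v)=\E[(w(u,v)-\pi_p(u,a_v)-L_p(u,v))^+]$. It follows that $C(u,\infty)=F_{p,u}(p(u))$, where
\[
F_{p,u}(x)=\int_{a_v>a_u}\E\Bigl[\bigl(\sigma_u(a_v)\,(w(u,v)-L_p(u,v))-x\bigr)^+\Bigr]\,\Lambda(\dd v).
\]
On $[0,\infty)$ this function is continuous and nonincreasing, with values between $0$ and $\Lambda(X)\sup w$. Let $Tp(u)$ be its unique fixed point. The function $Tp$ is bounded. It is measurable, because $Tp(u)\le x$ if and only if $F_{p,u}(x)\le x$. We must show that $T$ has a unique fixed point.

Take two functions $p,p'$, and let $\Delta(u)=\int_{a_z>a_u}|p(z)-p'(z)|\,\Lambda(\dd z)$. The difference of two maxima is at most the sum of the absolute differences of their entries. An agent $z$ has an entry with probability $\sigma_z(a_v)$, and that entry changes by $|p(z)-p'(z)|/\sigma_z(a_v)$. Therefore
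\[
\E|L_p(u,v)-L_{p'}(u,v)|\le|p(v)-p'(v)|+\Delta(u).
\]
The fixed points of two nonincreasing functions differ by at most the uniform distance between the functions. Thus
\[
|Tp(u)-Tp'(u)|\le\sup_x|F_{p,u}(x)-F_{p',u}(x)|\le(1+\Lambda(X))\,\Delta(u).
\]
Let $R(u)=\Lambda\{z:a_z>a_u\}$ and $\beta=2(1+\Lambda(X))$. The norm $\|f\|=\sup_u|f(u)|e^{-\beta R(u)}$ is equivalent to the uniform norm. Since arrival times have no atoms,
\[
\Delta(u)\le\|p-p'\|\int_0^{R(u)}e^{\beta x}\,\dd x\le\|p-p'\|\,\frac{e^{\beta R(u)}}{\beta}.
\]
Hence $\|Tp-Tp'\|\le\|p-p'\|/2$, and Banach's fixed-point theorem completes the proof.\qed

\section{Improved Guarantees: Special Markets}\label{sec:improved}

\subsection{Stationary Markets}
Suppose there are finitely many types. Agents of type $i$ arrive at rate $\lambda_i$ during $[0,H]$ and have unannounced patience $D_i$, with finite mean $\delta_i$. Matching an earlier agent of type $i$ with a later one of type $j$ earns $r_{ij}\ge0$. Assume that, for some $\kappa\ge1$,
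\begin{equation}\label{eq:nbue}
\E[(D_i-x)^+]\le\kappa\,\delta_i\Pr[D_i\ge x]\qquad\text{for all }i\text{ and }x\ge0.
\end{equation}
This holds with $\kappa=1$ for distributions that are new better than used in expectation (NBUE). These include deterministic, uniform and exponential patience, and every distribution with a nondecreasing hazard rate.

\begin{theorem}\label{thm:stationary}
There are constant prices, depending only on $\lambda$, $\delta$, $r$ and $\kappa$, for which Algorithm~\ref{alg:main} satisfies $\alg\ge(1-o(1))\,\opt/(1+\kappa)$ as $H\to\infty$. For NBUE patience the ratio is $1/2$.
\end{theorem}
\begin{proof}
For a vector $p\ge0$, let $s_{ij}=r_{ij}-p_i-p_j$ and $\gamma(\rho)=\int_0^1e^{-\ell\rho}\,\dd\ell$. Define
\[
\rho_j(y)=\sum_{k:\,s_{kj}>y}\lambda_k\delta_k,\qquad
m_{ij}=\int_0^{s_{ij}^+}\gamma(\rho_j(y))\,\dd y,\qquad
c_i=\sum_j\lambda_jm_{ij}.
\]
The $c_i$ are bounded, and they are continuous in $p$ by dominated convergence. By Brouwer's theorem we can choose $p$ with $p_i=\kappa\delta_ic_i$ for all $i$. (For exponential patience, these are the dual balance equations of~\cite{ArnostiS}.) Let $U=\sum_i\lambda_i\delta_ic_i$.

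The prices of all agents add up to $\kappa HU$ in expectation. An agent $v$ of type $j$ has $g(v)>y$ with probability at most $1-e^{-\rho_j(y)}=\rho_j(y)\gamma(\rho_j(y))$. Therefore $\E g(v)\le\sum_i\lambda_i\delta_im_{ij}$, and $\opt\le(1+\kappa)HU$.

To bound $\alg$, append to each profile an independent uniform label $\ell\in[0,1]$, which the algorithm ignores. If $u$ and $v$ have types $i$ and $j$, then $\rho(u,v,y)\le\ell(u)\rho_j(y)$. So the average of $m(u,v)$ over $\ell(u)$ is at least $m_{ij}$. Write $x=\tau_u-a_u$ and $h=H-a_u$, and note that $x$ does not depend on $\ell(u)$. Averaged over $\ell(u)$, the bracket in Lemma~\ref{lem:local} is at least
\[
p_i\Pr[D_i\ge x]+c_i\E\min(D_i,x,h)\ \ge\ c_i\E\bigl[(D_i-x)^++\min(D_i,x,h)\bigr]\ \ge\ c_i\E\min(D_i,h).
\]
Here $x\le\infty$ is held fixed, and the first inequality is~\eqref{eq:nbue}. We conclude that
\[
\alg\ge\sum_i\lambda_ic_i\int_0^H\E\min(D_i,h)\,\dd h=(1-o(1))\,HU.\qedhere
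\]
\end{proof}

\subsection{Impatient Demand}
If only one side of the market waits, the Poisson assumption is not needed. Consider periods $t=1,\dots,T$. In period $t$, a bounded number of items arrive, chosen by an adversary who sees the past. Then a buyer arrives, whose type $\theta_t$ is drawn from a known distribution $\mathcal D_t$, independently of everything so far. The buyer takes at most one item and leaves. Each item $u$ announces on arrival a bounded function $w_u(t,\theta)\ge0$, its reward with a buyer of type $\theta$ in period $t$. Deadlines are encoded by zero rewards.

We now scan the items from the earliest to the latest, as in greedy submodular allocation~\cite{LLN}. When $u$ arrives in period $a$, let $L_u(t,\theta)$ be the maximum of $(w_z(t,\theta)-p_z)^+$ over all earlier items $z$, sold or not. Let $p_u\ge0$ be the unique solution of
\[
p_u=\sum_{t\ge a}\E_{\theta\sim\mathcal D_t}m_u(t,\theta),\qquad\text{where } m_u(t,\theta)=\bigl(w_u(t,\theta)-p_u-L_u(t,\theta)\bigr)^+.
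\]
Each buyer receives the unsold item with the largest surplus $w_u(t,\theta_t)-p_u$, if that surplus is positive.

\begin{theorem}\label{thm:supply}
This algorithm satisfies $\alg\ge\opt/2$.
\end{theorem}
\begin{proof}
Fix $t$ and $\theta$, and consider the items that have arrived by period $t$. The number $m_u(t,\theta)$ is the length of the set of levels $y>0$ for which $u$ is the first item with surplus above $y$. These sets are disjoint. Hence every set $W$ of these items satisfies
\[
\max_{u\in W}\,(w_u(t,\theta)-p_u)^+\ge\sum_{u\in W}m_u(t,\theta),
\]
with equality when $W$ contains all of them.

The type $\theta_t$ is independent of the items, their prices and the earlier sales. So the expected total surplus of the algorithm is at least
\[
\E\sum_u\sum_t\one[u\text{ has arrived and is unsold when buyer $t$ comes}]\ \E_{\theta\sim\mathcal D_t}m_u(t,\theta).
\]
An item that is never sold contributes $p_u$ to this sum, and an item that is sold contributes its price to the reward. Thus $\alg\ge\E\sum_up_u$. The optimum is at most the sum of all prices plus the best surplus of each buyer. By the equality case, this has expectation $2\E\sum_up_u$.
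\end{proof}

\section{Problem Hardness}\label{sec:hardness}
All instances in this section consist of \emph{items} and impatient \emph{buyers}. A pair of an item and a buyer earns the value of the buyer, and other pairs earn nothing.

The classical single-item example~\cite{KS} shows that Theorems~\ref{thm:discrete} and~\ref{thm:supply} are tight. Theorem~\ref{thm:stationary} is tight for $\kappa=1$ by~\cite{Kessel}. The classical example also has a Poisson version.

\begin{theorem}
No online algorithm is better than $1/2$-competitive in Poisson markets, even with announced deadlines.
\end{theorem}
\begin{proof}
Items with deadline $3$ arrive at rate $\varepsilon$ during $[0,1)$. Buyers of value $1$ arrive at rate $1/\varepsilon$ during $[1,2)$, and buyers of value $1/\varepsilon$ arrive at rate $\varepsilon$ during $[2,3)$. An item earns at most $1$ if it is matched before time $2$, and at most $1$ in expectation otherwise. So an online algorithm earns at most $\varepsilon$. Using a single item, as $\varepsilon\to0$,
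\[
\opt\ge(1-e^{-\varepsilon})\Bigl(\frac{1-e^{-\varepsilon}}{\varepsilon}+e^{-\varepsilon}(1-e^{-1/\varepsilon})\Bigr)=(2-o(1))\,\varepsilon.\qedhere
\]
\end{proof}

Finally, $\arr$ cannot be replaced by $\opt$ in Theorem~\ref{thm:main}, and Theorem~\ref{thm:stationary} needs both stationarity and a condition on patience.

\begin{theorem}\label{thm:noconstant}
With unannounced departures, $\arr/\opt$ can be arbitrarily small (i) in markets where all agents are impatient or have exponential patience, and (ii) in stationary markets with bounded patience, as $H\to\infty$.
\end{theorem}
\begin{proof}
(i) Items arrive at rate $1$ during $[0,1)$ and have exponential patience of mean $1$. For $k=1,\dots,K$, buyers of value $e^k$ arrive at rate $1$ during $[k,k+1)$. Apply Lemma~\ref{lem:blind} to an item. If $\tau\in[k,k+1)$, the item earns at most $e^k$, with probability at most $e^{1-k}$. Hence $\arr\le e$.

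With probability $1-1/e$ there is an item. The first item departs during $[k+1,k+2)$ with probability at least $(1-1/e)e^{-k-1}$. In that case it meets a buyer of value $e^k$ with probability $1-1/e$. Hence $\opt\ge(1-1/e)^3K/e$, and the ratio is $O(1/K)$.

(ii) Let $M=4^{K+1}$. Items arrive at rate $1/M$. Their patience satisfies $D\le M$ and $\Pr[D\ge x]=\min(1,x^{-1/2})$ for $x\le M$. For $k=1,\dots,K$, buyers of value $2^k$ arrive at rate $4^{-k}$.

Condition on all arrivals. By Lemma~\ref{lem:blind}, the expected reward of an item is at most the maximum of $2^kx^{-1/2}$ over the later buyers, where $2^k$ is the value of the buyer and $x$ is the age of the item at its arrival. For any $b>0$, this maximum has expectation at most
\[
b+\sum_{k=1}^K4^{-k}\int_0^\infty\bigl(2^kx^{-1/2}-b\bigr)^+\dd x=b+\frac Kb .
\]
Taking $b=\sqrt K$ gives $\arr\le2\sqrt K\,H/M$.

Now consider an item that arrives before $H-M$. With probability at least $e^{-2}$, no other item arrives within time $M$ of it. Items with this property never compete for a buyer. With probability $2^{-k-1}$ the patience of the item lies in $[4^k,4^{k+1})$, and then it meets a buyer of value $2^k$ with probability at least $1-1/e$. Summing over $k$,
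\[
\opt\ge\frac{H-M}{M}\cdot e^{-2}\Bigl(1-\frac1e\Bigr)\frac K2 .
\]
For $H\ge2M$ the ratio is $O(1/\sqrt K)$.
\end{proof}

\end{document}
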